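\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The Haagerup property for twisted groupoid crossed products]
{\bf A short proof of the Haagerup property criterion for twisted groupoid crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwa\'sniewski, Li and Skalski showed that a twisted action of an \'etale groupoid has
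the Haagerup property exactly when its reduced crossed product has the Haagerup property
relative to the canonical conditional expectation. We give a short, elementary proof in
the same generality. One implication is the Schur product theorem for finite matrices
with central entries. The other comes from an algebraic identity which determines the
diagonal of a module map. Neither inverse semigroup actions nor dilation theorems are
needed. We also show by an example that centrality of the approximating multipliers has
to be part of the definition.
\end{abstract}

\maketitle

\section{Introduction}

Approximation properties of a discrete group can often be read off from its operator
algebras. A positive-definite function acts on the reduced group algebra as a completely
positive multiplier, and an idea of Haagerup \cite{Haa} recovers such a function from any
completely positive map by taking its diagonal. For the Haagerup property this leads to
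the theorem of Choda \cite{Cho}. Dong and Ruan \cite{DoR} obtained a version for actions of
discrete groups on unital $C^*$-algebras, in which the functions take values in the centre
of the coefficient algebra and compactness is understood in the sense of Hilbert modules.
Anantharaman-Delaroche \cite{AD} treated discrete measured groupoids.

Twisted \'etale groupoids are a natural setting for such results, since they model Cartan
inclusions \cite{Ren2}. Kwa\'sniewski, Li and Skalski extended the Dong--Ruan theorem to
this setting as follows \cite[Theorem A]{KLS}.

\begin{thmx}\label{thmA}
Let $G$ be a locally compact Hausdorff \'etale groupoid and let $(\A,G,\Sigma,\alpha)$ be a
twisted action on an upper semicontinuous $C^*$-bundle $\A$ with a continuous unit section.
Let $E$ be the canonical expectation of $B=C^*_r(\A,G,\Sigma,\alpha)$ onto $A=C_0(\A)$.
The action has the Haagerup property if and only if $B$ has the $E$-Haagerup property.
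\end{thmx}

The purpose of this note is to give a simpler proof. As in \cite{KLS}, there are no
countability assumptions and the unit space need not be compact. The two properties are
recalled in Definitions \ref{def:action} and \ref{def:algebra}, where we make two
conventions explicit: the multipliers are central, and so are the elements of $A$ used as
cut-offs. Both are used in the proof in \cite{KLS}, and the statement fails if either is
dropped; see Remark \ref{rem:cutoff} and Example \ref{ex:central}.

The original proof first describes the twisted action through a cocycle action of an
inverse semigroup \cite[Lemmas 2.8 and 2.14]{KLS}. Completely positive maps are then
built from Murphy's Kolmogorov decomposition \cite{Mur} and an interior tensor product
\cite[Proposition 3.6]{KLS}. In the opposite direction, a multiplier is shown to be
independent of several choices, and its decay is obtained by locating the supports of
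finite-rank approximants \cite[Propositions 4.1 and 4.4]{KLS}. Later Buss, Kwa\'sniewski,
McKee and Skalski \cite{BKMS} developed a much broader theory of multipliers for
cocycle-twisted groupoid actions, based on a dilation theorem and on Fell absorption,
which also includes versions of the Haagerup trick.

Our argument uses a single feature of the twisted action: its Fell bundle has unitary
sections locally. We never compare these sections with one another, so no cocycle appears.
The steps listed above are replaced by three observations.
\begin{enumerate}
\item On each finite corner of a regular representation, a multiplier acts as the Schur
product with a positive matrix over the centre. A square root of that matrix suffices to
prove complete positivity.
\item If $g$ is unitary on the support of $f$ and lives on a bisection, then
$f=g\langle g,f\rangle$. So every module map acts on the diagonal by multiplication, and
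no choices have to be compared.
\item The diagonal of a rank-one operator $\Theta_{\xi,\zeta}$ is the pointwise product
$\xi\zeta^*$. So the diagonal of a compact operator vanishes at infinity.
\end{enumerate}

The overall strategy is the classical one. The formula for the diagonal, the way of testing
its positive-definiteness, and the expression of a multiplier on a bisection as a rank-one
operator all appear in \cite[Section 4]{KLS}. The Schur product argument is standard for
scalar multipliers; see \cite[Section 5.6]{BO} and \cite[Lemma 4.2]{Tak} for scalar multipliers
on groupoids, and \cite{DoR,MPTT} for central multipliers of group actions. What we add is
that these devices, together with (2) and (3), give the whole theorem directly. Apart from
the construction of the crossed product, the proof quotes only Choi's theorem on
multiplicative domains.

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:mult} we pass from
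multipliers to maps, and in Section \ref{sec:trick} from maps to multipliers.
Section \ref{sec:HP} contains the proof of Theorem \ref{thmA}, its consequence for Cartan
inclusions, and the discussion of the two conventions.

\section{Twisted groupoid actions and their $C^*$-algebras}\label{sec:prelim}

We keep the hypotheses of Theorem \ref{thmA} throughout. The unit space of $G$ is denoted
by $X$. We put $G_x=s^{-1}(x)$ for $x\in X$ and $G_K^K=r^{-1}(K)\cap s^{-1}(K)$ for
$K\subseteq X$. All bisections are open.

\subsection{The Fell bundle}
Recall from \cite{Ren1} or \cite[Definition 2.4]{KLS} that $\Sigma$ is a locally trivial
central extension of $G$ by $X\times\T$, and $\alpha$ is a continuous action of $\Sigma$ on
$\A=\bigsqcup_{x\in X}A_x$ whose restriction to $X\times\T$ is implemented by a continuous
equivariant family of homomorphisms $u_x:\T\to U(A_x)$. The associated Fell bundle
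$\B=\bigsqcup_{\gamma\in G}B_\gamma$ consists of the classes
$[a,\sigma]=[au_{r(\sigma)}(z)^{-1},z\sigma]$, where $\sigma\in\Sigma$,
$a\in A_{r(\sigma)}$ and $z\in\T$, with the operations
\[
[a,\sigma][b,\tau]=[a\alpha_\sigma(b),\sigma\tau],\qquad
[a,\sigma]^*=[\alpha_\sigma^{-1}(a^*),\sigma^{-1}].
\]
We identify $\B|_X$ with $\A$. Every element of $\A$ is a value of some section in $A$. The
unit section lets us regard functions in $C_c(X)$ as central elements of $A$.

An element $w\in B_\gamma$ is \emph{unitary} if $w^*w=1_{s(\gamma)}$ and
$ww^*=1_{r(\gamma)}$. For a lift $\sigma$ of $\gamma$ the element $w=[1,\sigma]$ is unitary,
and $w^*aw=\alpha_\sigma^{-1}(a)$ for $a\in A_{r(\gamma)}$.

\begin{defn}
A \emph{local unitary on} an open set $W\subseteq G$ is a section $g\in C_c(\B)$, supported
in a bisection containing $W$, such that $\|g\|_\infty\le1$ and $g(\gamma)$ is unitary for
all $\gamma\in W$. We also say that $g$ is a local unitary \emph{at} each point of $W$.
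\end{defn}

There is a local unitary at every point of $G$: take a continuous local section $c$ of
$\Sigma\to G$ and multiply $\gamma\mapsto[1,c(\gamma)]$ by a bump function.

\subsection{The crossed product and its Hilbert module}
For $x\in X$, the convolution algebra $C_c(\B)$ acts on the Hilbert $A_x$-module
$\bigoplus_{\gamma\in G_x}B_\gamma$ by
\[
(\pi_x(f)\xi)(\gamma)=\sum_{\eta\in G_x}f(\gamma\eta^{-1})\xi(\eta).
\]
The algebra $B$ is the completion of $C_c(\B)$ in the norm $\sup_x\|\pi_x(f)\|$, and $E$
extends restriction to $X$; see \cite{Kum}. An approximate unit of $A$ is also one for $B$.

Let $B_E$ be the right Hilbert $A$-module obtained by completing $B$ with respect to
$\langle b,b'\rangle=E(b^*b')$. Its norm is denoted by $\|\cdot\|_E$, and $A$ also acts on it
from the left. The algebra $\K(B_E)$ of compact operators is the closed span of the maps
$\Theta_{\xi,\zeta}=\xi\langle\zeta,\cdot\,\rangle$. For $f,f'\in C_c(\B)$ we have
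\begin{equation}\label{eq:inner}
\langle f,f'\rangle(x)=\sum_{\gamma\in G_x}f(\gamma)^*f'(\gamma).
\end{equation}
Thus $\|f\|_\infty\le\|f\|_E\le\|f\|$, and $\|f\|_\infty=\|f\|_E$ if $f$ is supported in a
bisection. In particular each $\xi\in B_E$ gives a continuous section
$\gamma\mapsto\xi(\gamma)$ of $\B$ vanishing at infinity, with
$\|\xi(\gamma)\|\le\|\xi\|_E$. If $a,a'\in A$ and $f\in C_c(\B)$ is supported in a bisection
containing $\gamma$, then
\begin{equation}\label{eq:eval}
(a\xi a')(\gamma)=a(r(\gamma))\,\xi(\gamma)\,a'(s(\gamma)),\qquad
\langle f,\xi\rangle(s(\gamma))=f(\gamma)^*\xi(\gamma).
\end{equation}
These formulas are clear for $\xi\in C_c(\B)$ and extend by continuity.

\section{Multipliers and Schur products}\label{sec:mult}

By a \emph{multiplier} we mean a continuous section $h$ of the pullback of $\A$ along $r$,
so that $h(\gamma)\in A_{r(\gamma)}$. It acts on $f\in C_c(\B)$ by
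$(hf)(\gamma)=h(\gamma)f(\gamma)$. We call $h$ \emph{central} if
$h(\gamma)\in Z(A_{r(\gamma)})$ for all $\gamma$, and \emph{normalised} if $h(x)=1_x$ for all
$x\in X$.

\begin{defn}[{\cite[Definition 3.4]{KLS}}]
A multiplier $h$ is \emph{positive-definite} if for every $x\in X$ and every finite
$F\subseteq G_x$ there are lifts $\sigma_\gamma\in\Sigma$ of the elements $\gamma\in F$ such
that $[\alpha_{\sigma_\gamma}^{-1}(h(\gamma\eta^{-1}))]_{\gamma,\eta\in F}$ is positive in
$M_F(A_x)$.
\end{defn}

Two unitaries in $B_\gamma$ differ by a unitary left factor from $A_{r(\gamma)}$. So for
central $h$ the matrix in this definition equals
\begin{equation}\label{eq:kernel}
h_F:=\big[w_\gamma^*\,h(\gamma\eta^{-1})\,w_\gamma\big]_{\gamma,\eta\in F}\in M_F(Z(A_x))
\end{equation}
for any choice of unitaries $w_\gamma\in B_\gamma$.

\begin{prop}\label{prop:schur}
Let $h$ be a normalised, central, positive-definite multiplier. Then $\|h\|_\infty\le1$, and
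$f\mapsto hf$ extends to a completely positive contraction $\Phi_h:B\to B$ which is the
identity on $A$.
\end{prop}

\begin{proof}
Fix $x\in X$, a finite set $F\subseteq G_x$ and unitaries $w_\gamma\in B_\gamma$,
$\gamma\in F$. These form an orthonormal basis of $\bigoplus_{\gamma\in F}B_\gamma$.
Compressing $\pi_x$ to this summand gives a map $P_F:B\to M_F(A_x)$ with
\[
P_F(f)=\big[w_\gamma^*\,f(\gamma\eta^{-1})\,w_\eta\big]_{\gamma,\eta\in F},\qquad f\in C_c(\B).
\]
The representation $\bigoplus_x\pi_x$ is faithful and finitely supported vectors are dense.
Hence the maps $P_F$ jointly determine the norm and the positive cone of every $M_n(B)$.

The matrix $h_F$ is positive, so $h_F=C^*C$ for some $C=[c_{j\gamma}]\in M_F(Z(A_x))$. For
$j\in F$ let $D_j$ be the diagonal matrix with entries $c_{j\gamma}$, $\gamma\in F$. The
matrix $P_F(hf)$ is the entrywise product of $h_F$ and $P_F(f)$. As the $c_{j\gamma}$ are
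central, this means that
\begin{equation}\label{eq:schur}
P_F(hf)=\sum_{j\in F}D_j^*\,P_F(f)\,D_j .
\end{equation}
The diagonal entries of $h_F$ equal $1_x$, so $\sum_jD_j^*D_j=1$. Therefore \eqref{eq:schur}
gives $\|hf\|\le\|f\|$. It then holds for the continuous extension $\Phi_h$ on all of $B$, and
shows that $\Phi_h$ is completely positive. Normalisation gives
$\Phi_h|_A=\mathrm{id}_A$. Finally, the entries of a positive matrix with unit diagonal are
contractions, so taking $F=\{\gamma,s(\gamma)\}$ yields $\|h(\gamma)\|\le1$.
\end{proof}

For any multiplier $h$, formula \eqref{eq:inner} gives
\begin{equation}\label{eq:bound}
\|hf\|_E\le\sup_{\gamma\in\supp f}\|h(\gamma)\|\cdot\|f\|_E,\qquad f\in C_c(\B).
\end{equation}
So a bounded multiplier defines an operator $m_h$ on $B_E$ with $\|m_h\|\le\|h\|_\infty$.

\begin{lem}\label{lem:compact}
If a multiplier $h$ vanishes at infinity, then $m_h\in\K(B_E)$.
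\end{lem}

\begin{proof}
By uniform approximation and a partition of unity we may assume that $h$ is supported in an
open set on which there is a local unitary $g$. For $f\in C_c(\B)$, formula \eqref{eq:eval}
then gives
$(\Theta_{hg,g}f)(\gamma)=h(\gamma)g(\gamma)g(\gamma)^*f(\gamma)=h(\gamma)f(\gamma)$.
Thus $m_h=\Theta_{hg,g}$.
\end{proof}

\section{The Haagerup trick as a diagonal map}\label{sec:trick}

We take diagonals of module maps on $B_E$, which need not preserve $B$. In this way the
construction also applies to rank-one operators.

\begin{prop}\label{prop:diag}
Let $T:B_E\to B_E$ be a bounded right $A$-module map. There is a unique multiplier $h_T$
such that
\begin{equation}\label{eq:diag}
(Tf)(\gamma)=h_T(\gamma)f(\gamma)
\end{equation}
whenever $f\in C_c(\B)$ is supported in a bisection containing $\gamma$. For every local
unitary $g$ at $\gamma$ we have
\begin{equation}\label{eq:formula}
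h_T(\gamma)=(Tg)(\gamma)\,g(\gamma)^*.
\end{equation}
Moreover:
\begin{enumerate}
\item if $T$ is compact, then $h_T$ vanishes at infinity;
\item if $T$ is an $A$-bimodule map, then $h_T$ is central;
\item if $T$ is an $A$-bimodule map extending a completely positive map $\Phi:B\to B$, then
$h_T$ is positive-definite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g$ be a local unitary on $W\ni\gamma$, and let $f\in C_c(\B)$ be supported in a bisection
$U\ni\gamma$. Choose $\chi\in C_c(X)$ supported in $s(U\cap W)$ with $\chi(s(\gamma))=1$. Then
$f\chi$ vanishes outside $W$, so by \eqref{eq:eval}
\[
f\chi=g\,\langle g,f\chi\rangle .
\]
Applying $T$ and evaluating at $\gamma$ we get
$(Tf)(\gamma)=(Tg)(\gamma)g(\gamma)^*f(\gamma)$. Thus \eqref{eq:formula} defines an element
satisfying \eqref{eq:diag}. Conversely, \eqref{eq:diag} with $f=g$ forces \eqref{eq:formula},
so $h_T(\gamma)$ does not depend on $g$. The same $g$ serves for all points of $W$, so $h_T$ is
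continuous.

(1) By \eqref{eq:formula} the map $T\mapsto h_T$ is linear and $\|h_T\|_\infty\le\|T\|$. It
therefore suffices to consider $T=\Theta_{\xi,\zeta}$. In this case \eqref{eq:eval} gives
\[
h_T(\gamma)=\xi(\gamma)\zeta(\gamma)^*g(\gamma)g(\gamma)^*=\xi(\gamma)\zeta(\gamma)^*,
\]
which vanishes at infinity.

(2) For $a\in A$, evaluate $T(ag)=aT(g)$ at $\gamma$ using \eqref{eq:diag}, and cancel the
unitary $g(\gamma)$. This gives $h_T(\gamma)a(r(\gamma))=a(r(\gamma))h_T(\gamma)$.

(3) Let $F\subseteq G_x$ be finite. For $\gamma\in F$ choose a local unitary $g_\gamma$ at
$\gamma$ and put $w_\gamma=g_\gamma(\gamma)$. Then
$E(g_\gamma^*bg_\eta)(x)=w_\gamma^*b(\gamma\eta^{-1})w_\eta$ for $b\in C_c(\B)$, and by
continuity for all $b\in B$. The convolution product $g_\gamma g_\eta^*$ is supported in a
bisection containing $\gamma\eta^{-1}$, where it takes the value $w_\gamma w_\eta^*$. So
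\eqref{eq:diag} yields
\[
E\big(g_\gamma^*\,\Phi(g_\gamma g_\eta^*)\,g_\eta\big)(x)
=w_\gamma^*\,h_T(\gamma\eta^{-1})\,w_\gamma w_\eta^*w_\eta
=w_\gamma^*\,h_T(\gamma\eta^{-1})\,w_\gamma .
\]
The left-hand sides form a positive matrix, because $[g_\gamma g_\eta^*]\ge0$ and $\Phi$ and
$E$ are completely positive. The right-hand sides form the matrix \eqref{eq:kernel} for $h_T$.
\end{proof}

\section{The Haagerup property}\label{sec:HP}

\begin{defn}[{cf.\ \cite[Definition 5.6]{KLS}}]\label{def:action}
The action $(\A,G,\Sigma,\alpha)$ has the \emph{Haagerup property} if there is a net $(h_i)$ of
central positive-definite multipliers such that
\begin{enumerate}
\item[(i)] each $h_i$ is normalised;
\item[(ii)] $h_i|_{G_K^K}$ vanishes at infinity, for each $i$ and each compact $K\subseteq X$;
\item[(iii)] $\|h_i(\gamma)-1_{r(\gamma)}\|\to0$ uniformly on compact subsets of $G$.
\end{enumerate}
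The groupoid $G$ has the Haagerup property if there is such a net of scalar functions.
\end{defn}

\begin{defn}[{cf.\ \cite[Definition 5.12]{KLS}}]\label{def:algebra}
The algebra $B$ has the \emph{$E$-Haagerup property} if there is a net $(\Phi_i)$ of completely
positive maps on $B$ such that
\begin{enumerate}
\item[(i)] each $\Phi_i$ is the identity on $A$;
\item[(ii)] each $\Phi_i$ extends to a bounded map $\widetilde\Phi_i$ on $B_E$, and
$\xi\mapsto\chi\widetilde\Phi_i(\xi)\chi$ belongs to $\K(B_E)$ for every $\chi\in C_c(X)$;
\item[(iii)] $\|\Phi_i(b)-b\|_E\to0$ for every $b\in B$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem \ref{thmA}]
For a multiplier $h$ and $\chi\in C_c(X)$ put $h^\chi=(\chi\circ r)\,h\,(\chi\circ s)$.

Suppose that $(h_i)$ is as in Definition \ref{def:action}. By Proposition \ref{prop:schur} the
maps $\Phi_i:=\Phi_{h_i}$ are completely positive and fix $A$. They extend to the contractions
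$m_{h_i}$ of $B_E$. By \eqref{eq:bound}, applied to $h_i-1$, these contractions converge
pointwise to the identity on $C_c(\B)$, and hence on $B_E$. Finally, the map
$\xi\mapsto\chi m_{h_i}(\xi)\chi$ equals $m_{h_i^\chi}$. The multiplier $h_i^\chi$ is supported
in $G_K^K$ for $K=\supp\chi$, so it vanishes at infinity. By Lemma \ref{lem:compact},
$m_{h_i^\chi}$ is compact.

Suppose conversely that $(\Phi_i)$ is as in Definition \ref{def:algebra}. Each $\Phi_i$ fixes an
approximate unit of $B$, so it is contractive. We use Choi's theorem in the following form: a
completely positive contraction which fixes a $C^*$-subalgebra pointwise is a bimodule map over
that subalgebra \cite[Proposition 1.5.7]{BO}. Thus $\Phi_i$, and with it $\widetilde\Phi_i$, is an
$A$-bimodule map. By Proposition \ref{prop:diag} the multiplier $h_i:=h_{\widetilde\Phi_i}$ is
central and positive-definite. The three remaining conditions follow from \eqref{eq:formula}.

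(i) At a point $x\in X$ we may take $g\in C_c(X)\subseteq A$. Then $\Phi_i(g)=g$, so
$h_i(x)=1_x$.

(ii) Given a compact $K\subseteq X$, choose $\chi\in C_c(X)$ equal to $1$ on $K$. The diagonal of
the compact operator $\xi\mapsto\chi\widetilde\Phi_i(\xi)\chi$ is $h_i^\chi$. It vanishes at
infinity by Proposition \ref{prop:diag}(1), and it agrees with $h_i$ on the closed set $G_K^K$.

(iii) If $g$ is a local unitary on $W$, then
\[
\sup_{\gamma\in W}\|h_i(\gamma)-1_{r(\gamma)}\|
=\sup_{\gamma\in W}\big\|(\Phi_i(g)-g)(\gamma)\,g(\gamma)^*\big\|
\le\|\Phi_i(g)-g\|_E\longrightarrow0 .
\]
Finitely many such sets $W$ cover any compact subset of $G$.
\end{proof}

As in \cite{KLS}, the theorem specialises to Cartan inclusions.

\begin{cor}\label{cor:cartan}
Let $A$ be a Cartan subalgebra of a $C^*$-algebra $B$, with conditional expectation $E$. Then
$B$ has the $E$-Haagerup property if and only if the Weyl groupoid of the inclusion has the
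Haagerup property.
\end{cor}

\begin{proof}
By Renault's theorem (\cite{Ren2}, and \cite{Raa} without separability), the inclusion is
isomorphic to $C_0(X)\subseteq C_r^*(G,\Sigma)$ with its canonical expectation, where $\Sigma$ is
a twist over the Weyl groupoid $G$. Apply Theorem \ref{thmA} with $\A=X\times\C$, for which
multipliers are scalar functions.
\end{proof}

For separable $B$, Corollary \ref{cor:cartan} is the link between the $E$-Haagerup property and
the Universal Coefficient Theorem in \cite[Corollary C]{KLS}. The $KK$-theoretic part of that
result rests on the work of Tu \cite{Tu} and of Barlak and Li \cite{BL}. It is independent of
Theorem \ref{thmA}, and we do not revisit it.

We end by comparing our definitions with the wording in \cite{KLS}.

\begin{rem}\label{rem:cutoff}
In \cite[Definition 5.12]{KLS} the map $\xi\mapsto k\widetilde\Phi_i(\xi)k$ is required to lie in
$\K(B_E)$ for all $k$ in the Pedersen ideal of $A$, which here is $C_c(\A)$. This has to be read
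with $k$ central, since otherwise the map need not be right $A$-linear. For instance, if $G$ is a
point and $A=M_2(\C)$, then $\Phi_i$ must be the identity, and $b\mapsto e_{11}be_{11}$ is not a
module map. With this reading the condition is equivalent to Definition
\ref{def:algebra}(ii). Indeed, the functions in $C_c(X)$ are among the central $k$. Conversely,
given any $k\in C_c(\A)$, choose $\chi\in C_c(X)$ equal to $1$ on $\supp k$. Then
$\xi\mapsto k\widetilde\Phi_i(\xi)k$ is the compact operator
$\xi\mapsto k\chi\widetilde\Phi_i(\xi)\chi$ followed by right multiplication by $k$, and the
latter is adjointable when $k$ is central.
\end{rem}

Centrality of the multipliers is a hypothesis in \cite{DoR}, whereas
\cite[Proposition 3.6 and Remark 5.7]{KLS} treat it as a consequence of positive-definiteness.
It is a consequence of complete positivity of $f\mapsto hf$, but not of positive-definiteness
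alone. The next example shows that Theorem \ref{thmA} would be false without it. The idea of
placing an amenable action inside an algebra with trivial centre is borrowed from Suzuki
\cite{Suz}.

\begin{ex}\label{ex:central}
The group $\Gamma=SL_3(\Z)$ is infinite and has property (T), so it does not have the Haagerup
property. It is exact \cite{GHW}. By \cite{Oza} (see also \cite[Theorem 5.1.6]{BO}), there is
therefore a net of positive-definite kernels $k_i$ on $\Gamma$ with $k_i(t,t)=1$, each supported in
a tube $\{(t,t'):t{t'}^{-1}\in F\}$ with $F$ finite, and converging to $1$ uniformly on every tube.

Let $\Gamma$ act on $A=\mathbb B(\ell^2\Gamma)$ by $\alpha_\gamma=\operatorname{Ad}\lambda_\gamma$,
with the trivial twist. Define $h_i(\gamma)\in\ell^\infty(\Gamma)\subseteq A$ by
$h_i(\gamma)(t)=k_i(t,\gamma^{-1}t)$. Then
\[
\alpha_\gamma^{-1}\big(h_i(\gamma\eta^{-1})\big)(t)=k_i(\gamma t,\eta t),
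\]
so $h_i$ is positive-definite. It is also normalised and finitely supported, and
$\|h_i(\gamma)-1\|\to0$ for every $\gamma$. Thus $(h_i)$ satisfies all of Definition
\ref{def:action} except centrality. However, $A\rtimes_r\Gamma$ does not have the $E$-Haagerup
property. If it did, Theorem \ref{thmA} would provide a net as in Definition \ref{def:action}
with values in $Z(A)=\C$, and $\Gamma$ would have the Haagerup property.
\end{ex}

\end{document}
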